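\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\bK}{\mathbf{K}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[Projections of Exchangeable Markov Processes]{The Projections of
Exchangeable Markov Processes on $[k]^{\N}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Markov process $Y$ on the simplex is the process of color frequencies
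of an exchangeable Markov process on $[k]^{\N}$ with cadlag sample paths
if and only if $Y$ is cadlag and $(Y^i-\eps)^+$ has locally bounded
variation for every color $i$ and every $\eps>0$. This corrects and
completes a theorem of Crane and Lalley, according to which $Y$ itself has
locally bounded variation: that assertion is true for two colors and false
for three or more. We also classify all exchangeable Markov processes with
a given projection, by means of measure-valued fluxes whose total mass may
be locally infinite. With infinitely many colors the criterion is still
necessary, but it is not sufficient.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

We consider systems of countably many particles, each carrying one of $k$
colors, that evolve by a time-homogeneous Markov rule which ignores the
labels of the particles. Each particle changes color only finitely often
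in bounded time. Crane \cite{CraneCP} described the systems of this kind
that have the Feller property, and Crane and Lalley \cite{CL} took up the
general case, which includes limits of mean-field models. They showed that
the color frequencies form a cadlag Markov process $Y$ on the simplex, and
that, given the exchangeable $\sigma$-algebra, the particles are
independent time-inhomogeneous Markov chains. Their main theorem
\cite[Theorem 2.8]{CL} asserts in addition that $Y$ has locally bounded
variation. They also give a converse \cite[Theorem 2.14]{CL}: every cadlag
Markov process of locally bounded variation arises in this way. Bounded
variation was later asserted for the graph limits of exchangeable
graph-valued processes \cite{CraneDRN,Nam}. \v{C}ern\'y and Klimovsky
\cite{CK} extended the Markov and cadlag properties of the projection to
arrays with entries in a Polish space.

Our aim is to determine exactly which processes $Y$ occur. The bounded
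variation assertion turns out to be false for every $k\geq3$: colors whose
frequencies are about to vanish can trade an infinite amount of mass,
although each particle takes part in only finitely many trades. We prove
that this is the only way in which bounded variation can fail, and that
every Markov process obeying this one restriction occurs
(Theorem~\ref{thm:main}). We then describe all the particle systems lying
over $Y$ (Theorem~\ref{thm:class}). Jump rates need not exist, as was
observed in \cite{CL}, but there is always a family of measures $J_{ij}$
recording the flow of mass from color $i$ to color $j$. A balance equation
and a Markov property are, in essence, the only constraints on these
measures. Finally, we show that the criterion does not extend to
infinitely many colors (Theorem~\ref{thm:infinite}).

The proofs rest on a study of a single inhomogeneous chain. The
jump-by-jump construction of such chains is due to Feller \cite{Feller},
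and their description by measures in place of rates goes back to Dobrushin
\cite{Dobrushin} and Jacobsen \cite{Jacobsen}; see Gill and Johansen
\cite{GJ} for the product integrals that we use. For Markov processes with
prescribed marginals on the line, see Boubel and Juillet \cite{BJ}. Abedi,
Li and Schultz \cite{ALS} lift curves of measures \emph{of bounded
variation} to cadlag processes, not necessarily Markov, of minimal
expected variation. The rule by which we share out mass in
Section~\ref{sec:minimal} is the proportional rule of
\cite[Section 6]{CL}. The new points are that the flow through a color is
finite while that color has positive frequency, that this condition alone
prevents explosion, and that a balanced flow exists under the matching
condition on the path.

Section~\ref{sec:results} contains the definitions, the counterexample and
the statements of the theorems. In Sections~\ref{sec:flux}
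and~\ref{sec:construction} we set up a bijection between chains and
fluxes, and in Section~\ref{sec:minimal} we find the paths that admit a
flux. Theorems~\ref{thm:main} and~\ref{thm:class} are deduced in
Section~\ref{sec:lift}. Section~\ref{sec:infinite} treats infinitely many
colors.

\medskip\noindent\textbf{Notation.}
We write $[k]=\{1,\dots,k\}$, with $2\leq k<\infty$ unless stated
otherwise, and $\Delta_k$ for the simplex of probability vectors on $[k]$,
with the $L^1$ metric. Subscripts on a process denote time, and
superscripts denote sites or colors. The Skorohod space of
right-continuous paths $[0,\infty)\to[k]$ with finitely many jumps in
bounded intervals is $W$. Its coordinate process is $Z$, and $N_{ij}$ is
the counting measure of the times at which $Z$ jumps from $i$ to
$j\neq i$. The time shift by $s$, of paths or of measures, is $\theta_s$.

\section{Main Results}\label{sec:results}

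\subsection{Exchangeability}\label{ssec:defs}
By a \emph{Markov process} we mean a cadlag process $X$, with natural
filtration $(\F_s)$, for which there are kernels $p_t$ such that
$P(X_{s+t}\in\cdot\mid\F_s)=p_t(X_s,\cdot)$ a.s.\ for all $s,t\geq0$.
Equivalently, there is a kernel $K$ from states to paths such that
\begin{equation}\label{eq:K}
 P(\theta_sX\in\cdot\mid\F_s)=K(X_s,\cdot)\quad\text{a.s., for each }s\geq0.
\end{equation}
(Compose the $p_t$ along rational times. On the Borel set of states where
this does not define the law of a cadlag path, use the constant path.)
Markov processes are thus time-homogeneous. We reserve the word
\emph{chain} for a probability measure on $W$ under which $Z$ has the
Markov property, with no assumption of homogeneity.

\begin{defn}[\cite{CL}]
A Markov process $X=(X^n)_{n\in\N}$ on $[k]^{\N}$ is \emph{exchangeable}
if $X_0$ is exchangeable and $p_t(\sigma x,\sigma A)=p_t(x,A)$ for all
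finite permutations $\sigma$ of $\N$. Its \emph{projection} is
$Y_t=\pi(X_t)$, where
\[
 \pi(x)^i=\lim_{n\to\infty}n^{-1}\sum_{m=1}^n\one\{x^m=i\}.
\]
\end{defn}

Here $[k]^{\N}$ has the product topology, so that cadlag means $X^n\in W$
for every $n$. The kernel $K$ inherits the invariance of the $p_t$. We
write $\mathcal E$ for the exchangeable $\sigma$-algebra of the sequence
of paths $(X^n)_{n\in\N}$.

\subsection{Example: Failure of Bounded Variation}\label{ssec:example}

\begin{example}\label{ex:main}
Let $k\geq3$; only the colors $1,2,3$ will be used. Fix
$0=a_0<a_1<\cdots\uparrow1$. For $t\in[a_n,a_{n+1})$ put $c(t)=1$ if $n$
is even and $c(t)=2$ if $n$ is odd. Let $U_1,U_2,\dots$ be independent and
uniform on $(0,1)$, and set
\[
 X^m_t=c(t)\quad\text{if }t<U_m,\qquad X^m_t=3\quad\text{if }t\geq U_m.
\]
Since $U_m<1$, each particle jumps finitely often.

The process is an exchangeable Markov process, because the state reveals
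the time. Explicitly, given any $x$, let $u$ be the lower limiting
frequency of color $3$ in $x$. If $u=1$, let $p_t(x,\cdot)=\delta_x$.
Otherwise, under $p_t(x,\cdot)$, each site not of color $3$ independently
takes color $3$ with probability $\min\{1,t/(1-u)\}$, and at the remaining
sites the colors $1$ and $2$ are interchanged if $(u,u+t]$ contains an odd
number of the $a_n$. By the strong law, $u$ is replaced by
$\min\{1,u+t\}$. Hence these invariant kernels form a semigroup, and they
govern $X$.

For $t<1$ the projection has mass $1-t$ on color $c(t)$ and mass $t$ on
color $3$. Thus
\[
 \|Y_{a_{n+1}}-Y_{a_n}\|_1=2(1-a_n).
\]
With $a_n=n/(n+1)$, the variation of $Y$ on $[0,1]$ is infinite. More
generally, let $\Phi$ be any positive nondecreasing function on
$(0,\infty)$, and place at least $1/\Phi(2^{-l})$ of the $a_n$ in
$(1-2^{-l},1-2^{-l-1})$ for each $l\geq1$. Then
$\sum_n\Phi(\|Y_{a_{n+1}}-Y_{a_n}\|_1)=\infty$. So no bound on the
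$p$-variation, or on the $\Phi$-variation for any $\Phi$, holds for all
projections.
\end{example}

\begin{rmk}
The proof of \cite[Proposition 5.1]{CL} for general $k$ bounds the
probability that a particle does not jump in an interval by a product over
subintervals, as if jumps in different subintervals were independent given
the initial color. In Example~\ref{ex:main} the late jumps are all made by
the same few particles, and that bound fails.

The example carries over to graphs. Join two sites when one has color $3$
and the other has color $1$ or $3$. At each fixed $t>0$ the graph a.s.\
determines the coloring: isolated sites have color $2$, and sites adjacent
to all other non-isolated sites have color $3$. The graph is empty only at
$t=0$. We therefore obtain an exchangeable cadlag Markov process on
graphs. Its edge density on $[0,1]$ is $t^2+2tY^1_t$, which has infinite
variation when $a_n=n/(n+1)$. So the bounded variation assertion of
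\cite[Theorem 3.3]{CraneDRN} fails as well.
\end{rmk}

\subsection{Tame Paths}\label{ssec:tame}

\begin{defn}
A path $y:[0,\infty)\to\Delta_k$ is \emph{tame} if it is cadlag and
$t\mapsto(y^i_t-\eps)^+$ has locally bounded variation for every color $i$
and every $\eps>0$.
\end{defn}

\begin{thm}\label{thm:main}
\textup{(a)} Let $X$ be an exchangeable Markov process on $[k]^{\N}$ with
cadlag sample paths. With probability one, $Y_t=\pi(X_t)$ exists for all
$t\geq0$ and the path of $Y$ is tame. The process $Y$ is Markov.

\textup{(b)} Conversely, every Markov process on $\Delta_k$ whose paths
are almost surely tame has the law of the projection of an exchangeable
Markov process on $[k]^{\N}$ with cadlag sample paths.
\end{thm}

The existence of $Y$ and its Markov and cadlag properties are from
\cite{CL}. Tameness is new, as is part (b) for paths of unbounded
variation. Part (b) shows that the jumps of $Y$ in Example~\ref{ex:main}
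are inessential. Take $g:[0,1)\to[0,1]$ smooth and equal to $1$ and $0$
alternately at the $a_n$. The path
$\bigl((1-t)g(t),(1-t)(1-g(t)),t\bigr)$, stopped at time $1$, is tame and
continuous and has the same increments between the $a_n$.

The next result says how much of the bounded variation assertion survives.

\begin{cor}\label{cor:bv}
Let $Y$ be the projection of $X$. The following hold almost surely.
\begin{enumerate}
\item[(a)] $Y$ has finite variation on every compact interval on which its
second smallest coordinate is bounded away from $0$. In particular, if
$k=2$ then $Y$ has locally bounded variation.
\item[(b)] $Y$ has locally bounded variation on a dense open set of times.
\item[(c)] The conditional expectation, given $\mathcal E$, of the number
of jumps of $X^1$ in $(0,T]$ is at least $\frac12\Var(Y;[0,T])$. In
Theorem~\ref{thm:main}\textup{(b)}, $X$ can be chosen so that equality
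holds, in $[0,\infty]$, for all $T$.
\end{enumerate}
\end{cor}

\begin{rmk}
Tameness is a consequence of the Markov property, not of exchangeability.
If $y$ is any cadlag path in $\Delta_k$, there is $z\in W$ with
$y^{z_t}_t\geq c:=1/(2k)$ for all $t$. Then
$y_t=c\,\delta_{z_t}+(1-c)y'_t$, where $y'$ is another cadlag path in
$\Delta_k$. Iterating, we find a law on $W$ with marginals $y$, and
independent samples from it form an exchangeable cadlag process with
projection $y$.
\end{rmk}

\subsection{Fluxes}\label{ssec:flux}
The projection does not determine $X$, as examples in \cite{CL} show. We
now identify the missing data. Given a cadlag path $y$ in $\Delta_k$, call
a bounded interval $(s,t]$ \emph{$i$-regular} if
$\inf_{s\leq u<t}y^i_u>0$. For a family of measures $(J_{ij})_{i\neq j}$,
write $J_{i\bullet}=\sum_{j\neq i}J_{ij}$ and
$J_{\bullet i}=\sum_{j\neq i}J_{ji}$.

\begin{defn}\label{def:flux}
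A \emph{flux} for $y$ is a family $J=(J_{ij})_{i\neq j}$ of positive Borel
measures on $(0,\infty)$ with the following properties.
\begin{enumerate}
\item[(F1)] $J_{ij}$ is carried by $\{t:y^i_{t-}>0,\ y^j_t>0\}$.
\item[(F2)] For all $t>0$, $J_{i\bullet}\{t\}\leq y^i_{t-}$ and
$y^i_t-y^i_{t-}=J_{\bullet i}\{t\}-J_{i\bullet}\{t\}$.
\item[(F3)] If $(s,t]$ is $i$-regular, then $J_{i\bullet}$ and
$J_{\bullet i}$ are finite on it, and
\[
 y^i_t-y^i_s=J_{\bullet i}(s,t]-J_{i\bullet}(s,t].
\]
\end{enumerate}
The \emph{hazards} of the pair $(y,J)$ are the measures
$\Lambda_{ij}(dt)=J_{ij}(dt)/y^i_{t-}$.
\end{defn}

We give the set of pairs $(y,J)$ the $\sigma$-algebra generated by the
values $y_t$ and the integrals $\int F(y,t)\,J_{ij}(dt)$, with $F\geq0$
measurable. The pair \emph{stopped at $s$} is
$(y_{\cdot\wedge s},J|_{(0,s]})$.

\begin{defn}
A \emph{Markov flux process} is a random pair $(Y,J)$, with $J$ a flux for
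$Y$, for which there is a kernel $\bK$ such that
\[
 P\bigl(\theta_s(Y,J)\in\cdot\mid\G_s\bigr)=\bK(Y_s,\cdot)
 \quad\text{a.s., for each }s\geq0.
\]
Here $\G_s$ is generated by the pair stopped at $s$.
\end{defn}

\begin{thm}\label{thm:class}
To an exchangeable Markov process $X$ on $[k]^{\N}$ with cadlag sample
paths, assign its projection $Y$ and the measures
\[
 J_{ij}(B)=E\bigl[\,\text{number of jumps of $X^1$ from $i$ to $j$ at
 times in $B$}\bigm|\mathcal E\,\bigr].
\]
This is a bijection between the laws of such processes and the laws of
Markov flux processes. Given $(Y,J)$, the paths $X^n$ are independent
copies of the chain with initial law $Y_0$ and hazards
$J_{ij}(dt)/Y^i_{t-}$ constructed in Section~\ref{sec:construction}.
\end{thm}

It is natural to ask whether Theorem~\ref{thm:main} holds for a countably
infinite discrete set of colors, with $\Delta_\infty$ the set of
probability vectors in $\ell^1$. It does not.

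\begin{thm}\label{thm:infinite}
With countably many colors, Theorem~\ref{thm:main}\textup{(a)} remains
true. However, there is a cadlag Markov process on $\Delta_\infty$, each
of whose coordinates has locally bounded variation, that is not the
projection of any exchangeable Markov process with cadlag sample paths.
\end{thm}

We do not have an exact criterion for infinitely many colors.

\section{The Flux of a Chain}\label{sec:flux}

We begin with some facts about a cadlag path $y$. The set
\[
 O_i=\{t>0:\ y^i_{t-}>0,\ y^i_t>0\}
\]
is open. The set $\{t>0:y^i_{t-}>0\}$ is a countable union of $i$-regular
intervals: for rational $s$ and $m\in\N$, take the longest interval
$(s,t]$, if there is one, with $t\leq s+1$ and $y^i\geq1/m$ on $[s,t)$.
Also, for each $\eta>0$, any interval $[a,b)$ splits into finitely many
intervals $[s,t)$ on which $y$ oscillates by less than $\eta$.

\begin{lemma}\label{lem:tame}
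A cadlag path $y$ is tame if and only if, for each $i$, the function $y^i$
has finite variation on $[s,t]$ whenever $(s,t]$ is $i$-regular.
\end{lemma}

\begin{proof}
If $y^i\geq\eps$ on $[s,t)$, then $y^i=\eps+(y^i-\eps)^+$ there, and the
endpoint $t$ adds at most $1$ to the variation. Conversely, split $[0,T)$
as above with $\eta=\eps/2$. On each piece either $(y^i-\eps)^+=0$ or
$y^i\geq\eps/2$.
\end{proof}

For a chain $P$ put
\begin{equation}\label{eq:pair}
 y^i_t=P(Z_t=i),\qquad J_{ij}(B)=E\,N_{ij}(B).
\end{equation}
By bounded convergence, $y$ is cadlag and $y^i_{t-}=P(Z_{t-}=i)$.

\begin{prop}\label{prop:flux}
For every chain, $J$ is a flux for $y$. Consequently $y$ is tame.
\end{prop}

\begin{proof}
Property (F2) follows from $J_{ij}\{t\}=P(Z_{t-}=i,Z_t=j)$.

For (F1), note that $P(Z\equiv i\text{ on }[a,b])\leq\inf_{[a,b]}y^i$.
Apply this to all rational $a<b$. Almost surely, whenever $Z\equiv i$ on
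an interval $[u,v)$, we have $(u,v)\subset O_i$. If moreover $y^i_u=0$, or
$y^i_{v-}=0$, then $u$, respectively $v$, is an endpoint of a component of
$O_i$. These endpoints form a countable nonrandom set, and at a fixed time
$t$ we have $P(Z_t=i)=y^i_t$ and $P(Z_{t-}=i)=y^i_{t-}$. So almost surely
neither case occurs, which proves (F1).

For (F3), let $(s,t]$ be $i$-regular. As $\delta\downarrow0$, the
probability that $Z\equiv i$ on $[u,u+\delta)$ tends to $y^i_u$, which is
positive for $s\leq u<t$. The probability that $Z\equiv i$ on
$[u-\delta,u)$ tends to $y^i_{u-}$, which is positive for $s<u\leq t$. By
compactness, $[s,t)$ splits into finitely many intervals $[a,b)$ with
\[
 \alpha:=P(Z\equiv i\text{ on }[a,b))>0.
\]
Fix one of them. Take $a=t_0<\dots<t_n=b'<b$, and put
$q_l=P(Z_{t_{l+1}}\neq i\mid Z_{t_l}=i)$. The Markov property gives
$\alpha\leq\prod_l(1-q_l)\leq\exp(-\sum_lq_l)$, whence
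\[
 \sum_lP(Z_{t_l}=i,\ Z_{t_{l+1}}\neq i)\leq\sum_lq_l\leq\log(1/\alpha).
\]
Let the mesh tend to $0$. By Fatou's lemma,
$J_{i\bullet}(a,b']\leq\log(1/\alpha)$, and so
$J_{i\bullet}(a,b]\leq1+\log(1/\alpha)$. Thus $J_{i\bullet}(s,t]<\infty$.
Entrances to $i$ and exits from $i$ alternate, so
$J_{\bullet i}(s,t]<\infty$ too. The balance equation is the expectation
of
\[
 \one\{Z_t=i\}-\one\{Z_s=i\}=N_{\bullet i}(s,t]-N_{i\bullet}(s,t].
\]
Tameness follows from (F3) and Lemma~\ref{lem:tame}.
\end{proof}

Conditioning on the past does not change the hazards.

\begin{lemma}\label{lem:hazard}
Let $P$ be a chain with hazards $\Lambda_{ij}$, and let
$A\in\sigma(Z_r:r\leq s)$. Then, as measures on $(s,\infty)$,
\[
 E[\one_AN_{ij}(du)]=P(A,\ Z_{u-}=i)\,\Lambda_{ij}(du).
\]
\end{lemma}

\begin{proof}
Both measures are carried by $\{u:y^i_{u-}>0\}$, so it suffices to compare
them on $i$-regular intervals $(b,c]$ with $b\geq s$. Put
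$g(u)=P(A\mid Z_u=i)$ for $b\leq u<c$. For $b=t_0<\dots<t_n=c$, the Markov
property gives
\[
 E\sum_l\one_A\one\{Z_{t_l}=i\}N_{ij}(t_l,t_{l+1}]
 =E\sum_lg(t_l)\one\{Z_{t_l}=i\}N_{ij}(t_l,t_{l+1}].
\]
Both sums are bounded by $N_{ij}(b,c]$, which is integrable by (F3). As
the mesh tends to $0$, they converge to $\one_AN_{ij}(b,c]$ and to
$\int_{(b,c]}g(u-)N_{ij}(du)$. Since $g(u-)=P(A,Z_{u-}=i)/y^i_{u-}$, the
lemma follows.
\end{proof}

\section{Construction of a Chain from its Flux}\label{sec:construction}

\begin{prop}\label{prop:bijection}
If $J$ is a flux for a cadlag path $y$ in $\Delta_k$, there is exactly one
chain satisfying \eqref{eq:pair}.
\end{prop}

\subsection{Holding times}
Put $\Lambda_i=\sum_{j\neq i}\Lambda_{ij}$. By (F2), its atoms are at most
$1$. If $y^i_s>0$, let $\rho=\rho_i(s)\in(s,\infty]$ be the first time
after $s$ that is not in $O_i$. For $s\leq t<\rho$ the function $y^i$ is
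bounded away from $0$ on $[s,t]$, so $\Lambda_i(s,t]<\infty$. Define
\[
 S_i(s,t)=\exp\bigl(-\Lambda_i^c(s,t]\bigr)
 \prod_{s<u\leq t}\bigl(1-\Lambda_i\{u\}\bigr),
\]
where $\Lambda_i^c$ is the nonatomic part. Set $S_i(s,t)=0$ if $t\geq\rho$
or if $y^i_s=0$. Then $S_i(r,t)=S_i(r,s)S_i(s,t)$ for $r\leq s\leq t$.

By (F3), $y^i$ solves the linear equation
$dy^i_t=-y^i_{t-}\Lambda_i(dt)+J_{\bullet i}(dt)$ on $(s,\rho)$. The
variation of constants formula for such equations (see \cite{GJ}) reads
\begin{equation}\label{eq:voc}
 y^i_t=y^i_sS_i(s,t)+\int_{(s,t]}S_i(u,t)\,J_{\bullet i}(du),
 \qquad s\leq t<\rho.
\end{equation}
Suppose that $\rho<\infty$. If $y^i_{\rho-}=0$, then \eqref{eq:voc} forces
$S_i(s,\rho-)=0$. Otherwise $y^i_{\rho-}>0=y^i_\rho$, and (F2) forces
$\Lambda_i\{\rho\}=1$. In all cases, therefore,
\begin{equation}\label{eq:survival}
 \int_{(s,t]}S_i(s,u-)\,\Lambda_i(du)=1-S_i(s,t)\qquad\text{for all }t\geq s.
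\end{equation}

We also need a form of \eqref{eq:voc} that is valid at all times. Let
$\nu_i=y^i_0\delta_0+J_{\bullet i}$. We claim that
\begin{equation}\label{eq:super}
 y^i_t\geq\int_{[0,t]}S_i(u,t)\,\nu_i(du)\qquad\text{for all }t\geq0.
\end{equation}
If $y^i_t=0$, the integrand vanishes. Otherwise let $\lambda$ be the last
point of $[0,t]$ not in $O_i$. Then $S_i(u,t)=0$ for $u<\lambda$, and
$\nu_i\{\lambda\}\leq y^i_\lambda$ by (F2). If $y^i_\lambda>0$, apply
\eqref{eq:voc} with $s=\lambda$. If $y^i_\lambda=0$, apply it with
$s\in(\lambda,t)$ and let $s\downarrow\lambda$.

\subsection{Existence}
Define a process $Z$ as follows. Choose $Z_0$ with law $y_0$. After
entering color $i$ at time $s$, the process makes its next jump at time
$t$, to color $j$, with law
\begin{equation}\label{eq:jump}
 S_i(s,t-)\,\Lambda_{ij}(dt),\qquad t>s.
\end{equation}
With the remaining probability $S_i(s,\infty)$ it never jumps again; see
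\eqref{eq:survival}. By (F1) the new color has positive mass at the time
of the jump, so the procedure can be repeated. Let $\tau_1<\tau_2<\cdots$
be the jump times, with $\tau_n=\infty$ if there are fewer than $n$ jumps,
and let $\zeta=\lim_n\tau_n$.

\begin{lemma}\label{lem:dominate}
We have $P(Z_t=i,\ t<\zeta)\leq y^i_t$. The expected counting measure of
the jumps from $i$ to $j$ is at most $J_{ij}$.
\end{lemma}

\begin{proof}
Let $J^n_{ij}$ be the expected counting measure of the jumps from $i$ to
$j$ among the first $n$ jumps, and put
$p^{n,i}_t=P(Z_t=i,\ t<\tau_{n+1})$. Decomposing according to the time of
the last entrance to $i$ gives
\begin{equation}\label{eq:iterate}
\begin{split}
 p^{n,i}_t&=y^i_0S_i(0,t)+\int_{(0,t]}S_i(u,t)\,J^n_{\bullet i}(du),\\
 J^{n+1}_{ij}(dt)&=p^{n,i}_{t-}\,\Lambda_{ij}(dt).
\end{split}
\end{equation}
If $J^n\leq J$, then $p^n\leq y$ by \eqref{eq:super}, and hence
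$J^{n+1}\leq J$. Since $J^0=0$, the lemma follows by induction and
monotone convergence.
\end{proof}

The next lemma is where we use that $k$ is finite.

\begin{lemma}\label{lem:noexplosion}
Almost surely, $\zeta=\infty$.
\end{lemma}

\begin{proof}
On the event $\zeta<\infty$, let $R$ be the set of colors that $Z$ leaves
infinitely often. By Lemma~\ref{lem:dominate} and (F3), $Z$ a.s.\ leaves
$i$ only finitely often in a given $i$-regular interval. Countably many
such intervals cover $\{t:y^i_{t-}>0\}$, and each of them contains a left
neighborhood of each of its points. Hence a.s.\ $y^i_{\zeta-}=0$ for all
$i\in R$. As there are finitely many colors, $Z$ stays in $R$ from some
rational time on.

It therefore suffices to fix a rational $s$ and a set $R\subset[k]$, to
write $y^R=\sum_{i\in R}y^i$, and to show that the event
\[
 H=\{s<\zeta<\infty,\ \ Z_t\in R\text{ for all }t\in[s,\zeta),\ \
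 y^R_{\zeta-}=0\}
\]
is null. For $\eps>0$ let $t_\eps=\inf\{t\geq s:y^R_t\leq\eps\}$, a
nonrandom time. If $t_\eps=\infty$, then $H$ is empty. Otherwise, on $H$
we have $t_\eps<\zeta$ and $Z_{t_\eps}\in R$. By
Lemma~\ref{lem:dominate} and right-continuity,
$P(H)\leq y^R_{t_\eps}\leq\eps$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bijection}]
By Lemma~\ref{lem:noexplosion}, the process $Z$ has paths in $W$. The
inequalities $P(Z_t=i)\leq y^i_t$ are equalities, since both sides sum to
$1$. Letting $n\to\infty$ in \eqref{eq:iterate} gives
$EN_{ij}(dt)=y^i_{t-}\Lambda_{ij}(dt)=J_{ij}(dt)$. Since $S_i$ is
multiplicative, the conditional law of the first jump after a fixed time
$s$, given the path up to $s$, is \eqref{eq:jump} with $i=Z_s$. The future
is thus the same construction started from $Z_s$ at time $s$, and $Z$ has
the Markov property. This proves existence.

For uniqueness, let $P$ be any chain satisfying \eqref{eq:pair}, and fix
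$s$ and $a$ with $y^a_s>0$. Under $P(\cdot\mid Z_s=a)$, the process
$(Z_t)_{t\geq s}$ is a chain on $[s,\infty)$, with marginals
$z_t\leq y_t/y^a_s$. By Lemma~\ref{lem:hazard}, its hazards are the
restrictions of the $\Lambda_{ij}$ to $\{t:z^i_{t-}>0\}$. By
Proposition~\ref{prop:flux} and the existence proof, the construction with
these restricted hazards, started from $a$ at time $s$, has marginals $z$.

The restriction does not affect any of the jump laws \eqref{eq:jump} that
this construction uses. Indeed, suppose color $i$ is entered at a time $u$
with $z^i_u>0$, and let $\rho'\leq\rho_i(u)$ be the first later time at
which $z^i$ or its left limit vanishes. The two hazards agree on
$(u,\rho')$, and also at $\rho'$ if $z^i_{\rho'-}>0$. If $\rho'<\infty$,
then by \eqref{eq:survival} for the restricted hazards the next jump
occurs in this range with probability one. Consequently
$z_t=P(Z_t\in\cdot\mid Z_s=a)$ is the law at time $t$ of the construction
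with hazards $\Lambda_{ij}$, started from $a$ at time $s$. So $(y,J)$
determines the initial law and the transition probabilities of $P$.
\end{proof}

Thus \eqref{eq:pair} is a bijection between chains and pairs $(y,J)$. It
is measurable, and so is its inverse, which is given by the explicit
construction above. By \eqref{eq:pair}, it commutes with shifts and with
stopping at a fixed time.

\section{The Minimal Flux of a Tame Path}\label{sec:minimal}

\begin{prop}\label{prop:minimal}
Every tame path $y$ has a flux $J^*=J^*(y)$ such that
\begin{equation}\label{eq:minimal}
 \sum_{i\neq j}J^*_{ij}(0,T]=\tfrac12\Var(y;[0,T])
 \leq\sum_{i\neq j}J_{ij}(0,T]
\end{equation}
for every $T$ and every flux $J$ for $y$. The map $y\mapsto(y,J^*(y))$ is
measurable, and it commutes with shifts and with stopping at a fixed time.
\end{prop}

The difficulty is that $dy^i$ is defined only on $O_i$, so it is not
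obvious that the mass lost by some colors equals the mass gained by the
others. For this we use a standard fact.

\begin{lemma}\label{lem:zero}
If $f\geq0$ is cadlag and of locally bounded variation on an open set,
then the restriction of $df$ to $\{u:f_{u-}=f_u=0\}$ is zero.
\end{lemma}

\begin{proof}
Let $[s,t]$ lie in the open set. For $\phi(x)=\eps(1-e^{-x/\eps})$, the
chain rule gives
\[
 \phi(f_t)-\phi(f_s)=\int_{(s,t]}\int_0^1
 \phi'\bigl((1-r)f_{u-}+rf_u\bigr)\,dr\,df_u.
\]
As $\eps\downarrow0$, the left side tends to $0$, and the inner integral
tends boundedly to $\one\{f_{u-}=f_u=0\}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:minimal}]
By Lemma~\ref{lem:tame}, $y^i$ has locally bounded variation on $O_i$.
Define $\mu_i^+$ and $\mu_i^-$ on $O_i$ to be the positive and negative
parts of $dy^i$. Outside $O_i$ let them be purely atomic, with masses
$(y^i_t-y^i_{t-})^{\pm}$. These two measures are $\sigma$-finite and
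mutually singular. We claim that
\begin{equation}\label{eq:balance}
 \sum_i\mu_i^+=\sum_i\mu_i^-=:m.
\end{equation}
On the countable set of jump times of $y$, this holds because the
coordinates of each jump sum to $0$. Partition the other times into the
sets $H_A$, $A\subset[k]$, on which the support of $y_t$ is $A$. If
$i\notin A$, then $\mu_i^\pm(H_A)=0$. The function
$f=1-\sum_{i\in A}y^i$ is nonnegative and has locally bounded variation on
the open set $\bigcap_{i\in A}O_i\supset H_A$, and $f_{t-}=f_t=0$ on
$H_A$. By Lemma~\ref{lem:zero}, $\sum_{i\in A}dy^i$ vanishes on $H_A$.
This proves \eqref{eq:balance}.

Let $h_i^\pm=d\mu_i^\pm/dm$ and define
\[
 J^*_{ij}(dt)=h_i^-(t)\,h_j^+(t)\,m(dt).
\]
Almost everywhere, $\sum_ih_i^+=\sum_ih_i^-=1$ and $h_i^+h_i^-=0$. Hence
$J^*_{i\bullet}=\mu_i^-$ and $J^*_{\bullet i}=\mu_i^+$. Now (F1) holds
because $\mu_i^-$ is carried by $\{t:y^i_{t-}>0\}$ and $\mu_j^+$ by
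$\{t:y^j_t>0\}$. Property (F2) holds because
$\mu_i^\pm\{t\}=(y^i_t-y^i_{t-})^\pm$ for all $t$. If $(s,t]$ is
$i$-regular, then $(s,t)\subset O_i$ and $y^i$ has finite variation on
$[s,t]$, which gives (F3).

For any flux $J$, the chain of Proposition~\ref{prop:bijection} satisfies
\[
 \|y_t-y_s\|_1\leq2P(Z_s\neq Z_t)\leq2\sum_{i\neq j}J_{ij}(s,t].
\]
This gives the inequality in \eqref{eq:minimal}, for $J^*$ as well as for
$J$. In the other direction,
\[
 2\sum_{i\neq j}J^*_{ij}(0,T]=\sum_i(\mu_i^++\mu_i^-)(0,T]
 \leq\sum_i\Var(y^i;[0,T])=\Var(y;[0,T]).
\]

Finally, the measures $\mu_i^\pm$ depend measurably on $y$, and the
densities $h_i^\pm$ have jointly measurable versions. The restriction of
$J^*$ to $(s,t]$ is computed from $y|_{[s,t]}$ by a rule that does not
refer to the origin of time.
\end{proof}

Propositions~\ref{prop:flux}, \ref{prop:bijection} and~\ref{prop:minimal}
together give the following.

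\begin{cor}
A path in $\Delta_k$ is the path of one-dimensional marginals of a chain
if and only if it is tame.
\end{cor}

\section{Projection and Lifting}\label{sec:lift}

Let $X$ be an exchangeable Markov process with cadlag sample paths. The
paths $X^1,X^2,\dots$ form an exchangeable sequence in $W$. By de
Finetti's theorem \cite{HS}, they are conditionally i.i.d.\ given the
almost sure weak limit $\Theta$ of their empirical measures, and $\Theta$
generates $\mathcal E$ up to null sets. The next proposition is
essentially contained in \cite[Sections 3--4]{CL}. We include a short
proof.

\begin{prop}\label{prop:definetti}
\textup{(a)} Almost surely, $Y_t=\pi(X_t)$ exists and equals
$\Theta(Z_t\in\cdot)$ for all $t\geq0$.

\textup{(b)} Almost surely, $\Theta$ is a chain.

\textup{(c)} There is a kernel $\bK$ such that
$P(\theta_s\Theta\in\cdot\mid\F_s)=\bK(Y_s,\cdot)$ a.s.\ for each $s$.
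\end{prop}

\begin{proof}
(a) By Ranga Rao's theorem \cite{RR}, the averages of uniformly bounded
i.i.d.\ cadlag functions on a compact interval converge uniformly to their
mean, almost surely. Apply this, given $\Theta$, to the functions
$t\mapsto\one\{X^n_t=i\}$.

(b) Fix $s$ and $i$, and events $A\in\sigma(Z_r:r\leq s)$ and
$B\in\sigma(Z_r:r\geq s)$. Put $A_i=A\cap\{Z_s=i\}$. We claim that a.s.
\begin{equation}\label{eq:markov}
 \Theta(A_i\cap B)\,\Theta(Z_s=i)=\Theta(A_i)\,\Theta(Z_s=i,\ B).
\end{equation}
The sets $I=\{n:X^n_s=i\}$ and $I'=\{n:X^n\in A_i\}\subset I$ are
$\F_s$-measurable. Given $\F_s$, the future has law $K(X_s,\cdot)$, which
is invariant under finite permutations of $I$. So the indicators
$\one_B(X^n)$, $n\in I$, are conditionally exchangeable. When $I'$ is
infinite, de Finetti's theorem and the strong law show that they have the
same limiting average along $I$ and along $I'$. If $\Theta(A_i)>0$, these
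averages are $\Theta(B\mid Z_s=i)$ and $\Theta(B\mid A_i)$, and
\eqref{eq:markov} follows. If $\Theta(A_i)=0$, it is trivial.

Almost surely, \eqref{eq:markov} holds at once for all rational $s$ and
all cylinder events based on rational times, and hence for all $A$ and $B$
at rational $s$. For arbitrary $s$, let $B$ be a cylinder event based on
times greater than $s$, apply \eqref{eq:markov} at rational
$s'\downarrow s$, and use right-continuity. Such events $B$ generate
$\sigma(Z_r:r\geq s)$. Thus $\Theta$ is a chain. The same argument shows
that the chains form a Borel set.

(c) Regard $\Theta$ as a permutation-invariant measurable function of the
path of $X$, with a fixed chain as default value. Then
$\theta_s\Theta(X)=\Theta(\theta_sX)$ a.s., so by \eqref{eq:K} the
conditional law in question is $K(X_s,\{\Theta\in\cdot\})$. The function
$x\mapsto K(x,\{\Theta\in C\})$ is invariant under finite permutations.
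By the Hewitt--Savage zero-one law \cite{HS}, it is a.s.\ constant under
each product measure $y^{\otimes\N}$. Since $X_s$ has conditional law
$Y_s^{\otimes\N}$ given $Y_s$, we may take
\[
 \bK(y,C)=\int K(x,\{\Theta\in C\})\,y^{\otimes\N}(dx).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Use Proposition~\ref{prop:bijection} to identify chains with pairs. By
Proposition~\ref{prop:definetti}(a) and (b), the pair $(Y,J)$ in the
theorem is the pair of $\Theta$. The chain $\Theta$ stopped at $s$ is
$\F_s$-measurable up to null sets, so
Proposition~\ref{prop:definetti}(c) shows that $(Y,J)$ is a Markov flux
process. The laws of $X$ and $\Theta$ determine each other, so the
assignment is injective.

Conversely, let $(Y,J)$ be a Markov flux process with kernel $\bK$, and
let $\Theta$ be the corresponding random chain. Given $\Theta$, let
$X^1,X^2,\dots$ be i.i.d.\ with law $\Theta$. Then $X$ is cadlag, $X_0$ is
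exchangeable, and $\pi(X_t)=Y_t$ for all $t$ a.s., as in
Proposition~\ref{prop:definetti}(a).

Fix $s$. The conditional law of $X|_{[0,s]}$ given $\Theta$ is
$\G_s$-measurable. Hence the conditional law of $\theta_s\Theta$ given
$\G_s\vee\F_s$ is the same as its conditional law given $\G_s$, namely
$\bK(Y_s,\cdot)=\bK(\pi(X_s),\cdot)$. Since $\Theta$ is a chain, the paths
$\theta_sX^n$ are independent given $\Theta$ and $\F_s$, with laws
$(\theta_s\Theta)(\cdot\mid Z_0=X^n_s)$. Therefore \eqref{eq:K} holds with
\begin{equation}\label{eq:liftkernel}
 K(x,\cdot)=\int\bK(\pi(x),d\vartheta)\,
 \bigotimes_{n\in\N}\vartheta(\cdot\mid Z_0=x^n).
\end{equation}
Here we set $\vartheta(\cdot\mid Z_0=i)=\vartheta$ when
$\vartheta(Z_0=i)=0$, and we let $K(x,\cdot)$ be the point mass at the
constant path when $\pi(x)$ does not exist. This kernel is invariant under
finite permutations. So $X$ is an exchangeable Markov process, and its
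pair is $(Y,J)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (a) follows from Propositions~\ref{prop:definetti}
and~\ref{prop:flux}. For (b), let $Y$ be a Markov process with tame paths,
and put $J=J^*(Y)$. By Proposition~\ref{prop:minimal}, $\G_s$ is generated
by $Y|_{[0,s]}$, and $\theta_s(Y,J)=(\theta_sY,J^*(\theta_sY))$. The
Markov property \eqref{eq:K} of $Y$ therefore makes $(Y,J)$ a Markov flux
process. Apply Theorem~\ref{thm:class}.
\end{proof}

\begin{rmk}
Suppose that $Y$ has a transition semigroup and has tame paths from every
starting point. Then the time marginals $p_t$, $t>0$, of
\eqref{eq:liftkernel} satisfy the Chapman--Kolmogorov equations at
\emph{every} $x$. Indeed, if $\pi(x)$ exists, then under $K(x,\cdot)$ the
strong law gives $\pi(X_s)=\vartheta(Z_s\in\cdot)$ a.s.\ for each $s$, and
the last paragraph of the proof of Theorem~\ref{thm:class} applies without
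change.
\end{rmk}

\begin{proof}[Proof of Corollary~\ref{cor:bv}]
(a) Suppose the second smallest coordinate is at least $\delta$. Split the
interval into finitely many pieces on which $Y$ oscillates by less than
$\delta/2$. On each piece, $k-1$ of the coordinates stay above $\delta/2$,
so they have finite variation by Lemma~\ref{lem:tame}. They determine the
remaining coordinate. If $k=2$, we may always take $\delta=1/2$.

(b) In any open interval, choose a time $t$ at which the support of $Y_t$
has the largest size. On a short interval to the right of $t$, the
coordinates in this support stay bounded away from $0$, and by maximality
the others vanish. So $Y$ has finite variation there.

(c) This is \eqref{eq:minimal}.
\end{proof}

\section{The Case of Infinitely Many Colors}\label{sec:infinite}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
The proofs of Lemma~\ref{lem:tame} and of Propositions~\ref{prop:flux}
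and~\ref{prop:definetti} apply to countably many colors. The marginals of
a law on $W$ are cadlag in $\ell^1$, since
$\|y_t-y_s\|_1\leq2P(Z_s\neq Z_t)$ and
$\|y_{t-}-y_s\|_1\leq2P(Z_s\neq Z_{t-})$. This proves the first assertion.

For the second, use the colors $-1,0,1,2,\dots$. Call $[0,1)$ the interval
of generation $1$. Cut each interval of generation $n$ into
$2\cdot4^{n+3}$ equal pieces, closed on the left and open on the right.
The even-numbered pieces are the intervals of generation $n+1$. Let $C_n$
be the union of the intervals of generation $n$. Put $r_1\equiv1/2$ and
$r_n=2^{-n}\one_{C_n}$ for $n\geq2$, and define
\[
 y^0_t=\frac{1+2(t\wedge1)}{8},\qquad y^{-1}_t=\frac12-y^0_t,\qquad
 y^n_t=r_n(t)-r_{n+1}(t)\quad(n\geq1).
\]
Each $y^n$ with $n\geq1$ is a step function bounded by $2^{-n}$. So $y$ is
cadlag in $\ell^1$, and every coordinate has bounded variation. The value
$y^0_t$ determines $t\wedge1$, and $y$ is constant from time $1$ on. Hence
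$y$ is a deterministic time-homogeneous Markov process. At a time
$t\in C_n\setminus C_{n+1}$ we have $y^n_t=2^{-n}$, and every color of
positive mass has mass at least $2^{-n-2}$.

Suppose that $y$ is a projection. By Proposition~\ref{prop:definetti},
there is a chain $P$ with marginals $y$. Fix $M\geq2$, let $\tau$ be the
first time at which $Z\geq M$, and put $f_t(i)=P(\tau>t\mid Z_t=i)$. We
prove the following claim by downward induction on $n=M,\dots,1$:
\emph{every interval of generation $n$ contains a time $t$ at which some
color $i$ satisfies}
\begin{equation}\label{eq:claim}
 y^i_t\geq2^{-n-2}\qquad\text{and}\qquad f_t(i)\leq2^{-n}.
\end{equation}
For $n=M$, take $t$ to be the left endpoint and $i=M$.

Suppose that the claim holds for $n+1$ but fails for an interval $I$ of
generation $n$. Let $s$ be the left endpoint of an odd-numbered piece of
$I$. Then $s\in C_n\setminus C_{n+1}$, so $f_s(j)>2^{-n}$ for every color
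$j$ with $y^j_s>0$. The next piece has generation $n+1$. It therefore
contains a time $t$ at which some color $i$ has $y^i_t\geq2^{-n-3}$ and
$f_t(i)\leq2^{-n-1}$. By the Markov property,
\[
 P(\tau>s,\ Z_t=i)=\sum_jf_s(j)\,P(Z_s=j,\ Z_t=i)\geq2^{-n}y^i_t,
\]
whereas $P(\tau>t,\ Z_t=i)\leq2^{-n-1}y^i_t$. Consequently
\[
 P(s<\tau\leq t)\geq2^{-n-1}y^i_t\geq4^{-n-2}.
\]
The $4^{n+3}$ odd-numbered pieces of $I$ give disjoint events of this
form, of total probability at least $4$. This contradiction proves the
claim.

For $n=1$, \eqref{eq:claim} gives
$P(\tau\leq1)\geq\frac12\cdot\frac18$, whatever the value of $M$. But a
path in $W$ visits only finitely many colors by time $1$, so
$P(\tau\leq1)\to0$ as $M\to\infty$. Hence $y$ is not a projection.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALS}
E.~Abedi, Z.~Li and T.~Schultz.
\newblock Absolutely continuous and BV-curves in 1-Wasserstein spaces.
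\newblock arXiv:2209.04268, 2022.

\bibitem{BJ}
C.~Boubel and N.~Juillet.
\newblock The Markov-quantile process attached to a family of marginals.
\newblock arXiv:1804.10514, 2018.

\bibitem{CK}
J.~\v{C}ern\'y and A.~Klimovsky.
\newblock Markovian dynamics of exchangeable arrays.
\newblock arXiv:1810.13165, 2018.

\bibitem{CraneCP}
H.~Crane.
\newblock The cut-and-paste process.
\newblock {\em Ann. Probab.}, 42(5):1952--1979, 2014.

\bibitem{CraneDRN}
H.~Crane.
\newblock Dynamic random networks and their graph limits.
\newblock {\em Ann. Appl. Probab.}, 26(2):691--721, 2016.

\bibitem{CL}
H.~Crane and S.~P. Lalley.
\newblock Exchangeable Markov processes on $[k]^{\N}$ with cadlag sample
paths.
\newblock arXiv:1307.1713, 2013. Statement numbers refer to this version.

\bibitem{Dobrushin}
R.~L. Dobrushin.
\newblock Generalization of Kolmogorov's equations for Markov processes
with a finite number of possible states (in Russian).
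\newblock {\em Mat. Sbornik}, 33(75):567--596, 1953.

\bibitem{Feller}
W.~Feller.
\newblock On the integro-differential equations of purely discontinuous
Markoff processes.
\newblock {\em Trans. Amer. Math. Soc.}, 48:488--515, 1940.

\bibitem{GJ}
R.~D. Gill and S.~Johansen.
\newblock A survey of product-integration with a view toward application
in survival analysis.
\newblock {\em Ann. Statist.}, 18(4):1501--1555, 1990.

\bibitem{HS}
E.~Hewitt and L.~J. Savage.
\newblock Symmetric measures on Cartesian products.
\newblock {\em Trans. Amer. Math. Soc.}, 80:470--501, 1955.

\bibitem{Jacobsen}
M.~Jacobsen.
\newblock A characterization of minimal Markov jump processes.
\newblock {\em Z. Wahrsch. Verw. Gebiete}, 23:32--46, 1972.

\bibitem{Nam}
K.~Nam.
\newblock Variations of dynamic random networks: localization approach.
\newblock arXiv:1812.00370, 2018.

\bibitem{RR}
R.~Ranga Rao.
\newblock The law of large numbers for $D[0,1]$-valued random variables.
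\newblock {\em Theory Probab. Appl.}, 8:70--74, 1963.

\end{thebibliography}
\end{document}
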